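\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{notation}[theorem]{\indent\sc Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tp}{{}^{t}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title{A short construction of class fields\\ over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

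\begin{document}
\maketitle

\begin{abstract}
For odd primes $\ell$ and $p$, Koo and Yoon showed that sums of special values of theta constants generate certain class fields of $\Q(e^{2\pi i/\ell})$ in the tower of ray class fields modulo $2p^m$. We give a short proof of their theorem from Shimura's reciprocity law and the linear independence of characters. The proof also removes their assumption that $p$ divides neither $\ell$ nor the class number of the maximal real subfield.
\end{abstract}

\section{Introduction}

Hilbert's 12th problem calls for analytic functions whose special values generate the abelian extensions, and in particular the ray class fields, of a given number field. For imaginary quadratic fields, Hasse (\cite{Hasse}) obtained the ray class fields from the $j$-function and the Weber function. For CM-fields of higher degree the basic tools are due to Shimura (\cite{Shimura76}, \cite{Shimura98}). He proved a reciprocity law for Siegel modular functions and made it explicit for the quotients of theta constants
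\begin{equation}\label{Phi}
\Phi_{(r,s)}(z)=\frac{\sum_{x\in\Z^n}e\big(\frac12\,\tp(x+r)z(x+r)+\tp(x+r)s\big)}{\sum_{x\in\Z^n}e\big(\frac12\,\tp xzx\big)}\qquad(r,s\in\Q^n).
\end{equation}
With these tools Komatsu (\cite{Komatsu}) found a normal basis for a certain extension of the ray class field of $\Q(e^{2\pi i/5})$ modulo $2p$. For later work on such special values, see \cite{KRSY}, \cite{KS} and \cite{Streng}.

Now let $\ell=2n+1$ and $p$ be odd primes, and write $k_m$ for the ray class field of $k=\Q(e^{2\pi i/\ell})$ modulo $2p^m$. Extending Komatsu's work, Koo and Yoon (\cite{KY}) introduced a field $K_m$ between $k_m$ and $k_{m+1}$. They took the values $\theta_1,\dots,\theta_{n+1}$, at a CM-point, of functions (\ref{Phi}) with $r,s\in p^{-\mu}\Z^n$. Their main result \cite[Theorem 6.4]{KY} states that, under suitable hypotheses,
\[
K_{2\mu-1-\alpha}=k_{2\mu-1-\alpha}\Big(\sum_i\theta_i^{p^\alpha}\Big)\quad\text{and}\quad k_{2\mu-\alpha}=k_\mu\Big(\sum_i\theta_i^{p^\alpha}\Big)\qquad(0\le\alpha<\mu).
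\]
Their proof, the only one known to us, first studies $K_m$ by row reduction and by the formula for the index of the cyclotomic units. This requires $p\nmid\ell h_\ell^+$, where $h_\ell^+$ is the class number of the maximal real subfield of $k$. It then computes the Galois action on one layer $k_{m+1}/k_m$ at a time, climbs the tower, and merges the generators by two inductions based on a lemma about traces.

In this paper we shall replace these steps by two observations. In Section \ref{fields} we note that a unit congruent to $1$ modulo $2p$ has reflex norm $1$, and this determines $K_m$ in a few lines (Theorem \ref{degree}). In Section \ref{theta} we treat the whole group $\Gal(k_{2\mu}/k_\mu)$ at once. It is a quotient of the additive group of integers of $k$, and each $\theta_i$ is an eigenvector for it (Lemma \ref{eigen}). In Section \ref{construction} the independence of characters gives the stabilizer of $\sum_i\theta_i^{p^\alpha}$, and both equalities follow by comparing degrees (Theorem \ref{main}). The condition $p\nmid\ell h_\ell^+$ is never used, and we obtain a necessary and sufficient condition for the second equality.

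No result of \cite{KY} is assumed in the proofs, but several of its ideas are retained. These are the setting, the linearization $\varphi^+$ of the reflex norm with the bound on its rank, and the use of $p$th powers of units. The calculation in Lemma \ref{eigen} extends that of \cite[(6.1)]{KY} from one layer to the whole group; compare also \cite[Lemma 4.2 and Remark 5.3]{KS}. It is a classical fact that reflex norms of units are roots of unity, and our use of characters is the standard way to treat a sum of radicals in Kummer theory.

\begin{notation}
We write $e(z)=e^{2\pi iz}$ and $\zeta_M=e(1/M)$. The transpose of a matrix $X$ is $\tp X$, and $1_n$ is the identity matrix of size $n$. Throughout, $\ell$ and $p$ are odd primes, possibly equal, and
\[
n=(\ell-1)/2,\qquad\zeta=\zeta_\ell,\qquad k=\Q(\zeta),\qquad\OO=\Z[\zeta],\qquad E=\OO^\times.
\]
The norm and trace of $k/\Q$ are $\Nm$ and $\Tr$, and $\big(\frac{L/k}{\cdot}\big)$ is the Artin map of an abelian extension $L/k$. Dimensions are taken over $\F_p=\Z/p\Z$.
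\end{notation}

\section{Siegel modular functions and the reciprocity law}

This section fixes the CM-point and recalls the form of Shimura's reciprocity law that we need.

Let $\varphi_i\in\Gal(k/\Q)$ send $\zeta$ to $\zeta^i$. The CM-type $\{\varphi_1,\dots,\varphi_n\}$ is primitive, with reflex $\{\varphi_1^{-1},\dots,\varphi_n^{-1}\}$ (\cite[p.~64]{Shimura98}). For $x\in k$ put
\[
\varphi^*(x)=\prod_{i=1}^nx^{\varphi_i^{-1}},\qquad\varphi^+(x)=\sum_{i=1}^nx^{\varphi_i^{-1}}.
\]
The $\varphi_i^{-1}$ and their complex conjugates exhaust $\Gal(k/\Q)$, so
\begin{equation}\label{conj}
\varphi^*(x)\overline{\varphi^*(x)}=\Nm(x),\qquad\varphi^+(x)+\overline{\varphi^+(x)}=\Tr(x).
\end{equation}
Expanding the products, we get for $x\in\OO$ and $q\in\Z_{>0}$
\begin{equation}\label{linear}
\varphi^*(1+2qx)\equiv1+2q\varphi^+(x),\qquad\Nm(1+2qx)\equiv1+2q\Tr(x)\pmod{2q^2}.
\end{equation}

Let $\rho=(\zeta-\zeta^{-1})/\ell$, so that $\rho^{\varphi_1},\dots,\rho^{\varphi_n}$ lie on the positive imaginary axis. As in \cite[\S6]{KY}, take the $\Z$-basis
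\[
e_i=\zeta^{2i},\qquad e_{n+i}=\zeta+\zeta^3+\dots+\zeta^{2i-1}\qquad(1\le i\le n)
\]
of $\OO$. Since $\Tr(\rho\zeta^j)$ equals $\mp1$ for $j\equiv\pm1\pmod\ell$ and $0$ otherwise, this basis is symplectic:
\[
\big[\Tr(\rho e_i\overline{e_j})\big]_{1\le i,j\le2n}=\begin{bmatrix}0&-1_n\\1_n&0\end{bmatrix}.
\]
The corresponding CM-point of the Siegel upper half-space is
\[
z_\ell=\big[e_{n+j}^{\varphi_i}\big]_{1\le i,j\le n}^{-1}\,\big[e_j^{\varphi_i}\big]_{1\le i,j\le n}.
\]
Let $h:\OO\to M_{2n}(\Z)$ be the ring homomorphism given by $xe_i=\sum_jh(x)_{ij}e_j$.

For $M\in\Z_{>0}$, let $\Gamma(M)$ be the kernel of reduction modulo $M$ on $\mathrm{Sp}_{2n}(\Z)$. Let $\mathcal F_M$ be the field of $\Gamma(M)$-invariant quotients of Siegel modular forms of equal weight with Fourier coefficients in $\Q(\zeta_M)$. For a positive integer $\nu$ prime to $M$, put $\iota(\nu)=\left[\begin{smallmatrix}1_n&0\\0&\nu1_n\end{smallmatrix}\right]$. For $f\in\mathcal F_M$, define $f^{\iota(\nu)}$ by applying $\zeta_M\mapsto\zeta_M^\nu$ to the Fourier coefficients of the numerator and denominator of $f$.

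\begin{proposition}[Shimura's reciprocity law]\label{reciprocity}
Let $f\in\mathcal F_M$ be finite at $z_\ell$. Then $f(z_\ell)$ lies in the ray class field $L$ of $k$ modulo $M$. Let $0\ne\omega\in\OO$ be prime to $M$ and put $\nu=\Nm(\omega)$. Then there is $\gamma\in\mathrm{Sp}_{2n}(\Z)$ with $h(\varphi^*(\omega))\equiv\iota(\nu)\gamma\pmod M$, and
\[
f(z_\ell)^{\left(\frac{L/k}{(\omega)}\right)}=\big(f^{\iota(\nu)}\circ\gamma\big)(z_\ell).
\]
\end{proposition}
\begin{proof}
See \cite[Theorem 26.8]{Shimura98}. For the translation from ideles to ideals, see \cite[Proposition 2.1, Theorems 2.4 and 2.9, Remark 2.10]{Streng}.
\end{proof}

\section{Ray class fields over cyclotomic fields}\label{fields}

We shall describe the fields $K_m$ by linear algebra on $V=\OO/p\OO$.

For $m\ge1$, let $k_m$ denote the ray class field of $k$ modulo $2p^m$, and set
\[
S_m=\{a\in k^\times\mid a\equiv1\ (\mathrm{mod}^\times\,2p^m)\},\qquad H_m=S_{m+1}(S_m\cap E).
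\]
By class field theory (\cite[Chapter V]{Janusz}), the Artin map induces isomorphisms
\begin{equation}\label{artin}
S_m/S_{m'}(S_m\cap E)\cong\Gal(k_{m'}/k_m)\qquad(m'\ge m),
\end{equation}
and every class in $S_m/S_{m'}$ contains an element $1+2p^mx$ with $x\in\OO$. In particular $\Gal(k_{m+1}/k_m)\cong S_m/H_m$. The map $\varphi^*$ induces an endomorphism of $S_m/H_m$, and $K_m\subset k_{m+1}$ is by definition the fixed field of its kernel.

We identify $S_m/S_{m+1}$ with $V$ through $1+2p^mx\mapsto x$, and write $U_m\subset V$ for the image of $H_m/S_{m+1}$. By (\ref{linear}), this identification turns $\varphi^*$ into $\varphi^+$. Thus
\begin{equation}\label{groups}
\Gal(k_{m+1}/k_m)=V/U_m,\qquad\Gal(k_{m+1}/K_m)=\{x\in V\mid\varphi^+(x)\in U_m\}/U_m.
\end{equation}

\begin{lemma}\label{units}
For all $m\ge1$ we have $\varphi^+(U_m)=0$, $\dim U_m\le n-1$ and $U_m\subset U_{m+1}$.
\end{lemma}
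\begin{proof}
If $u\in1+2p\OO$ and $u\overline u=1$, then $u=1$. Indeed, as $k/\Q$ is abelian, all conjugates of $u$ have absolute value $1$. Hence the algebraic integer $(u-1)/(2p)$ has norm of absolute value less than $1$, and is zero.

By (\ref{conj}) this applies to $u=\varphi^*(\varepsilon)$ for every $\varepsilon\in S_m\cap E$, so $\varphi^+(U_m)=0$. It also shows that $S_m\cap E$ is torsion-free, so this group is generated by $n-1$ elements by Dirichlet's unit theorem. Finally, if $\varepsilon=1+2p^mx$ is a unit, then $\varepsilon^p\equiv1+2p^{m+1}x\pmod{2p^{m+2}}$ because $p$ is odd. Thus $U_m\subset U_{m+1}$.
\end{proof}

\begin{theorem}\label{degree}
Suppose that $p\nmid n$. Then $x\in V$ acts trivially on $K_m$ if and only if $\varphi^+(x)=0$. Hence $\Gal(K_m/k_m)\cong\varphi^+(V)$, and this group has order at most $p^{n+1}$.
\end{theorem}
\begin{proof}
A generator $\tau$ of $\Gal(k/\Q)$ satisfies $\tau^{2n}=1$, and $p\nmid2n$. So its action on $V$ is diagonalizable over $\overline{\F}_p$, and the same is true of $\varphi^+$, which is a polynomial in $\tau$. If $\varphi^+(x)\in U_m$, then $\varphi^+(\varphi^+(x))=0$ by Lemma \ref{units}, and therefore $\varphi^+(x)=0$. By (\ref{groups}), this proves the first assertion and the isomorphism. By (\ref{conj}) we have
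\begin{equation}\label{span}
\varphi^+(\zeta^j)+\varphi^+(\zeta^{-j})=-1\qquad(1\le j\le n),
\end{equation}
so $\varphi^+(V)$ is spanned by the $n+1$ elements $1,\varphi^+(\zeta),\dots,\varphi^+(\zeta^n)$.
\end{proof}

The next corollary is not needed for Theorem \ref{main}. Together with Theorem \ref{degree}, it recovers \cite[Theorem 4.5 and Corollary 4.6]{KY} without the condition $p\nmid\ell h_\ell^+$. Let $N_\ell=[n_{ij}]_{1\le i,j\le n}$, where $n_{ij}=1$ if $ij$ is congruent modulo $\ell$ to one of $1,\dots,n$, and $n_{ij}=0$ otherwise.

\begin{corollary}
We have $\dim\varphi^+(V)=1+\mathrm{rank}(N_\ell\bmod p)$. If $p\nmid n$, then $K_m=k_{m+1}$ holds for all $m\ge1$ if and only if $\dim U_1=n-1$ and $p\nmid\det N_\ell$.
\end{corollary}
\begin{proof}
Expand $y\in\varphi^+(V)$ in the basis $\zeta,\dots,\zeta^{2n}$, and list the coefficients of $\zeta^{\varphi_1^{-1}},\dots,\zeta^{\varphi_n^{-1}}$, followed by $y+\overline y\in\F_p$. This list determines $y$, since the other $n$ basis elements are the complex conjugates of these. By (\ref{span}), the elements $\varphi^+(\zeta^i)$ with $1\le i\le n$ and $\varphi^+(\zeta^{-1})$ span $\varphi^+(V)$. Their lists are $(n_{i1},\dots,n_{in},-1)$ and $(0,\dots,0,-1)$, which gives the dimension. If $p\nmid n$, then $K_m=k_{m+1}$ means $U_m=\ker\varphi^+$, by Theorem \ref{degree}. The criterion follows from $U_1\subset U_m\subset\ker\varphi^+$ and $\dim U_m\le n-1\le\dim\ker\varphi^+$.
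\end{proof}

\section{Theta constants}\label{theta}

In this section we shall show that the special values of the functions (\ref{Phi}) are eigenvectors for $\Gal(k_{2\mu}/k_\mu)$. We start from the classical transformation formulas.

\begin{proposition}\label{formulas}
Let $q\in\Z_{>0}$ and $r,s\in q^{-1}\Z^n$.
\begin{itemize}
\item[\textup{(i)}] $\Phi_{(r,s)}\in\mathcal F_{2q^2}$, and $\Phi_{(r,s)}^{\iota(\nu)}=\Phi_{(r,\nu s)}$ for every positive integer $\nu$ prime to $2q$.
\item[\textup{(ii)}] If $\gamma\in\Gamma(2)$ and $\col{r'}{s'}=\tp\gamma\col rs$, then $\Phi_{(r,s)}\circ\gamma=e\big((\tp rs-\tp r's')/2\big)\Phi_{(r',s')}$.
\item[\textup{(iii)}] If $a,b\in\Z^n$, then $\Phi_{(r+a,s+b)}=e(\tp rb)\Phi_{(r,s)}$.
\end{itemize}
\end{proposition}
\begin{proof}
See \cite[Proposition 1.7, Proposition 1.3 and p.~676 (13)]{Shimura76}, in this order.
\end{proof}

Fix $\mu\ge1$ and put $q=p^\mu$. For $x\in\OO$ let
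\[
\sigma(x)=\Big(\frac{k_{2\mu}/k}{(1+2qx)}\Big).
\]
Since $(1+2qx)(1+2qy)\equiv1+2q(x+y)\pmod{2q^2}$, we see from (\ref{artin}) that
\begin{equation}\label{sigma}
\sigma(x+y)=\sigma(x)\sigma(y),\qquad\sigma(p^j\OO)=\Gal(k_{2\mu}/k_{\mu+j})\quad(0\le j\le\mu).
\end{equation}
For $r,s\in\Z^n$ we define an additive map $\lambda_{r,s}:\OO\to\Z$, independent of $p$ and $\mu$, by
\[
\lambda_{r,s}(x)=\Tr(x)\,\tp rs+\tp r\,b_x-\tp a_x\,s,\qquad\text{where}\quad\col{a_x}{b_x}=\tp h\big(\varphi^+(x)\big)\col rs.
\]
It follows from (\ref{conj}) that
\begin{equation}\label{factor}
\varphi^+(x)\in p\OO\quad\Longrightarrow\quad\lambda_{r,s}(x)\in p\Z.
\end{equation}

\begin{lemma}\label{eigen}
Let $r,s\in\Z^n$, and suppose that $f=\Phi_{(r/q,s/q)}$ is finite at $z_\ell$. Then $f(z_\ell)\in k_{2\mu}$ and
\[
f(z_\ell)^{\sigma(x)}=e\big(\lambda_{r,s}(x)/q\big)f(z_\ell)\qquad\text{for all }x\in\OO.
\]
\end{lemma}
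\begin{proof}
By Proposition \ref{formulas}(i) we may apply Proposition \ref{reciprocity} with $M=2q^2$ and $\omega=1+2qx$. In particular $f(z_\ell)\in k_{2\mu}$. By (\ref{linear}), the resulting $\nu$ and $\gamma$ satisfy $\iota(\nu)\gamma=1_{2n}+2qX$ with an integral matrix $X$, where
\[
X\equiv h\big(\varphi^+(x)\big),\qquad\frac{\nu-1}{2q}\equiv\Tr(x)\pmod q.
\]
As $\nu$ is odd, $\gamma\in\Gamma(2)$. Moreover,
\[
\tp\gamma\col{r/q}{\nu s/q}=\col{r/q+2a}{s/q+2b},\qquad\text{where}\quad\col ab=\tp X\col rs\equiv\col{a_x}{b_x}\pmod q.
\]
The three parts of Proposition \ref{formulas}, applied in turn, now give
\begin{align*}
f^{\iota(\nu)}\circ\gamma&=e\Big(\frac{\nu\,\tp rs}{2q^2}-\frac{\tp(r/q+2a)(s/q+2b)}{2}+\frac{2\,\tp rb}{q}\Big)f\\
&=e\Big(\frac1q\Big(\frac{\nu-1}{2q}\,\tp rs+\tp rb-\tp as\Big)\Big)f=e\big(\lambda_{r,s}(x)/q\big)f.
\end{align*}
Evaluating at $z_\ell$ proves the lemma.
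\end{proof}

\section{Construction of primitive generators}\label{construction}

Let $\mathbf r=(r_i)$ and $\mathbf s=(s_i)$ with $r_i,s_i\in\Z^n$ for $1\le i\le n+1$. We write $\lambda_i=\lambda_{r_i,s_i}$ and
\[
A_\ell(\mathbf r,\mathbf s)=\big[\lambda_i(\zeta^j)\big]_{1\le i,j\le n+1}\in M_{n+1}(\Z).
\]
Since $\Tr(\zeta^j)=-1$, the entries are the integers $c_{ij}$ written out in the proof of \cite[Lemma 6.2]{KY}. So this is the matrix that Koo and Yoon denote by the same symbol.

\begin{theorem}\label{main}
Let $\ell=2n+1$ and $p$ be odd primes, and let $\mu\ge1$ and $0\le\alpha\le\mu-1$ be integers. Suppose that $p\nmid\det A_\ell(\mathbf r,\mathbf s)$ and that the values
\[
\theta_i=\Phi_{(r_i/p^\mu,\,s_i/p^\mu)}(z_\ell)\qquad(1\le i\le n+1)
\]
are finite and nonzero. Put $T=\sum_{i=1}^{n+1}\theta_i^{p^\alpha}$.
\begin{itemize}
\item[\textup{(i)}] If $p\nmid n$, then $K_{2\mu-1-\alpha}=k_{2\mu-1-\alpha}(T)$.
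\item[\textup{(ii)}] We have $k_{2\mu-\alpha}=k_\mu(T)$ if and only if $\dim(H_\mu/S_{\mu+1})=n-1$. This holds in particular when $\dim(H_1/S_2)=n-1$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $d=\mu-\alpha\ge1$. The additive map
\[
\lambda=(\lambda_1,\dots,\lambda_{n+1}):\OO\longrightarrow(\Z/p^d\Z)^{n+1}
\]
is surjective, because it sends $\zeta,\dots,\zeta^{n+1}$ to the columns of $A_\ell(\mathbf r,\mathbf s)$. In particular the characters $\chi_i(x)=e(\lambda_i(x)/p^d)$ of $\OO$ are distinct. By Lemma \ref{eigen}, $T\in k_{2\mu}$ and
\[
T^{\sigma(x)}=\sum_i\chi_i(x)\theta_i^{p^\alpha}\qquad(x\in\OO).
\]
So $\sigma(x)$ fixes $T$ if $\lambda(x)=0$. Conversely, if $\sigma(x)$ fixes $T$, then
\[
0=T^{\sigma(x+y)}-T^{\sigma(y)}=\sum_i\big(\chi_i(x)-1\big)\theta_i^{p^\alpha}\chi_i(y)\qquad\text{for all }y\in\OO.
\]
Distinct characters of a group are linearly independent over $\mathbb C$ (\cite[Chapter VI, Theorem 4.1]{Lang}) and $\theta_i\ne0$, so $\chi_i(x)=1$ for all $i$. Thus
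\begin{equation}\label{stabilizer}
T^{\sigma(x)}=T\quad\Longleftrightarrow\quad\lambda(x)=0.
\end{equation}
By (\ref{sigma}) and (\ref{stabilizer}), the conjugates of $T$ over $k_{\mu+j}$ correspond bijectively to the elements of $\lambda(p^j\OO)=p^j(\Z/p^d\Z)^{n+1}$. Hence
\begin{equation}\label{count}
[k_{\mu+j}(T):k_{\mu+j}]=p^{(d-j)(n+1)}\qquad(0\le j\le d).
\end{equation}
The case $j=d$ says that $T\in k_{\mu+d}=k_{2\mu-\alpha}$.

(i) Let $m=\mu+d-1=2\mu-1-\alpha$. Under (\ref{groups}), the class of $x\in\OO$ acts on $k_{m+1}$ as $\sigma(p^{d-1}x)$. If it fixes $K_m$, then $\varphi^+(x)\in p\OO$ by Theorem \ref{degree}. Then $\lambda(p^{d-1}x)=0$ by (\ref{factor}), so it fixes $T$. Therefore $k_m(T)\subset K_m$. Equality holds because $[k_m(T):k_m]=p^{n+1}$ by (\ref{count}), while $[K_m:k_m]\le p^{n+1}$ by Theorem \ref{degree}.

(ii) By (\ref{count}) and (\ref{groups}),
\[
[k_\mu(T):k_\mu]=p^{d(n+1)},\qquad[k_{\mu+d}:k_\mu]=\prod_{m=\mu}^{\mu+d-1}p^{\,2n-\dim U_m}.
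\]
Lemma \ref{units} gives $\dim U_1\le\dim U_\mu\le\dim U_m\le n-1$ for $m\ge\mu$. So the two degrees agree exactly when $\dim U_\mu=n-1$, and this is the case if $\dim U_1=n-1$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] Theorem \ref{main} contains both assertions of \cite[Theorem 6.4]{KY}, where $p\nmid\ell h_\ell^+n\cdot\det A_\ell(\mathbf r,\mathbf s)$ is assumed throughout. The nonvanishing hypothesis is stated there for the product of the $\theta_i$. This is the same as ours, since each $\theta_i$ must be finite for the sum $T$ to be defined.
\item[(ii)] The condition $p\nmid n$ in Theorem \ref{main}(i) is forced whenever $\dim U_\mu=n-1$. Indeed, suppose that $p\mid n$ and let $x=\zeta+\zeta^{-1}$. Then $\varphi^+(x)=-1$ and $\varphi^+(-1)=-n=0$ in $V$, while $x\notin U_m$ by Lemma \ref{units}. So $\varphi^+$ is not injective on $V/U_m$, that is, $K_m\ne k_{m+1}$. But for $m=2\mu-1-\alpha$ we have $k_m(T)=k_{m+1}$ by Theorem \ref{main}(ii).
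\end{itemize}
\end{remark}

\end{document}
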